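\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Jac}{\overline{J}_X}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Rn}{\widetilde R}

\begin{document}

\title{Compactified Jacobians with Two Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

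\begin{abstract}
We classify the integral curves whose compactified Jacobian has exactly two irreducible components. Kass showed that a non-Gorenstein singularity of finite representation type gives two components. The complete list of singularities that do so consists of the endomorphism rings of the maximal ideals of planar triple points, and the non-planar Gorenstein quadruple points that lie on an $A_1$ or $A_2$ surface. To prove this, we find all the components contributed by any triple point or Gorenstein quadruple point. We also show that a non-planar Gorenstein point of multiplicity $m$ forces at least $m-2$ components, a bound that is sharp.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be an integral projective curve of arithmetic genus $g$. Its \texttt{compactified Jacobian} $\Jac$ parameterizes the rank $1$, torsion-free sheaves of a fixed degree, and it is irreducible if and only if all singularities of $X$ are planar \cite{AIK,Rego,KK}. When $X$ is not Gorenstein, Kass \cite{Kass12} identified a second component, whose general point is the dualizing sheaf $\omega_X$ twisted by a line bundle. He proved that there is no third component if $X$ has a single singularity and that singularity has finite representation type.

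Which curves have exactly two components? Theorem~\ref{C} answers this question with no hypothesis on the singularities. It rests on two other theorems, one producing components and one enumerating them.

The number of components of $\Jac$ is a product $\prod_p N(p)$ of local contributions from the singular points (Lemma~\ref{decomp}), and $N(p)=1$ when $p$ is planar. Write $m(p)$ for the multiplicity of $p$, and set
\[
\kappa(p)=2\delta(p)-c(p),
\]
where $\delta(p)$ is the delta invariant and $c(p)$ is the colength of the conductor in the normalization. The integer $\kappa(p)\ge0$ vanishes exactly at Gorenstein points. It is the canonical degree of \cite{GGHV}.

\begin{theoremalpha}\label{A}
Let $p$ be a non-planar singularity of a curve. Then
\begin{enumerate}
\item $N(p)\ge\kappa(p)+1$;
\item $N(p)\ge m(p)-2$ if $p$ is Gorenstein;
\item $N(p)\ge3$ if $p$ is not Gorenstein and $m(p)\ge4$.
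\end{enumerate}
\end{theoremalpha}

The bound in (2) is attained in every multiplicity $m\ge4$ (Remark~\ref{sharp}).

A non-planar singularity has multiplicity at least $3$, and at least $4$ if it is Gorenstein. In these two minimal cases we find every component. For a non-planar Gorenstein point $q$ of multiplicity $4$, let $n(q)$ be the least $n\ge2$ such that $\widehat{\mathcal O}_{X,q}$ is a quotient of the $A_{n-1}$ surface singularity $k[[u,v,z]]/(uv-z^n)$. Such an $n$ exists by Lemma~\ref{normal}.

\begin{theoremalpha}\label{B}
Suppose that the non-planar singularities of $X$ are points $p_1,\dots,p_r$ of multiplicity $3$ and Gorenstein points $q_1,\dots,q_s$ of multiplicity $4$. Then $\Jac$ has pure dimension $g$ and has exactly
\[
\prod_{i=1}^r\bigl(\kappa(p_i)+1\bigr)\cdot\prod_{i=1}^s\bigl(\lfloor n(q_i)/2\rfloor+1\bigr)
\]
irreducible components. If $s=0$, their multiplicities are the numbers $\prod_i\binom{\kappa(p_i)}{d_i}$ with $0\le d_i\le\kappa(p_i)$.
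\end{theoremalpha}

Theorem~\ref{Brefined} describes the general point of each component. Together with Lemma~\ref{decomp}, it also gives the components of the Quot scheme of $\omega_X$ in every degree. Our main result is the following.

\begin{theoremalpha}\label{C}
Let $X$ be any curve. Then $\Jac$ has exactly two irreducible components if and only if $X$ has exactly one non-planar singularity $p$, and $R=\widehat{\mathcal O}_{X,p}$ is of one of the following types:
\begin{enumerate}
\item[(a)] $R\cong\End_T(\fm_T)$, where $(T,\fm_T)$ is a planar curve singularity of multiplicity $3$;
\item[(b)] $R$ has multiplicity $4$ and $R\cong k[[u,v,z]]/(uv-z^n,f)$, with $n\in\{2,3\}$ and $f\in(u,v,z)^2$.
\end{enumerate}
The general point of the non-smoothable component is $\omega_X\otimes L$ in case \textup{(a)} and $I_Z\otimes L$ in case \textup{(b)}. Here $L$ is a line bundle and $Z$ is a subscheme of length $2$ supported at $p$.
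\end{theoremalpha}

Thus (a) is the exact range of validity of the conclusion of \cite[Thm.~B]{Kass12}. The singularities treated there are those for which $T$ has type $D$ or $E$. Further examples appear in Table~\ref{tab}.

\subsection*{Comparison with Past Work}
Detecting components of $\Jac$ in Quot schemes of small degree is an idea of Kleiman--Kleppe \cite{KK}. For a unibranch singularity, Theorem~\ref{A}(1) is due to Gokhale \cite[Thm.~1.3]{Gokhale}. That paper and Pfister--Steenbrink \cite{PS} also study the components for several unibranch families of small conductor, including $k[[s^4,s^5,s^6]]$. R\'ios Ortiz--Sendra-Arranz \cite{RS} determine the components of the Hilbert scheme for rational $n$-fold points.

Rego \cite{Rego} showed that a planar point of multiplicity $m$ contributes $m-1$ components to the boundary of the compactified Jacobian. The sufficiency of (a) in Theorem~\ref{C} can also be deduced from his result, although we do not use it. Our treatment of triple points is an induction on partial normalizations, as in \cite{Kass12}, along the chain used in \cite{Gokhale}. It needs no classification of modules. The nonreduced compactified Jacobians of \cite{Kass15} come from monomial triple points, and Theorem~\ref{B} computes the multiplicities of all their components. For quadruple points we rely on the work of Zheng \cite{Zheng} and Craw--Gammelgaard--Gyenge--Szendr\H{o}i \cite{CGGS} on Hilbert schemes of Kleinian singularities. To our knowledge, parts (2) and (3) of Theorem~\ref{A}, the general enumeration in Theorem~\ref{B}, and the classification in Theorem~\ref{C} are new.

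\subsection*{Conventions}
The ground field $k$ is algebraically closed of characteristic $0$, and all \textbf{curves} are integral and projective. We omit the degree from $\Jac$, since different degrees give isomorphic schemes. The \textbf{smoothable} component is the closure of the locus of line bundles. The \textbf{multiplicity} of a component is the length of the local ring at its generic point. We write $\Quot^d$ for the scheme of length $d$ quotients of $\omega_X$. For $d\ge 2g-1$, taking kernels defines a smooth surjection $\Quot^d\to\Jac$ with fibers $\mathbf P^{d-g}$ \cite[Thm.~8.4]{AK}.

Given a singular point $p$, we write $R=\widehat{\mathcal O}_{X,p}$, with maximal ideal $\fm$, normalization $\Rn$ and conductor $\fc=R:\Rn$. We abbreviate $\delta(p),m(p),\kappa(p)$ to $\delta,m,\kappa$. An element $t\in\fm$ is \textbf{transversal} if $t\Rn=\fm\Rn$. This is a nonempty open condition on the class of $t$ in $\fm/\fm^2$. For such $t$ we have $\dim M/tM=m$ for every rank $1$, torsion-free module $M$.

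We realize the dualizing module of $R$ as a fractional ideal $\omega$ with
\[
R\subset\omega\subset\Rn,
\]
by dividing it by one of its elements that generates $\omega\Rn$. The operation $M\mapsto\omega:M$ is an involution on fractional ideals that reverses inclusions and preserves relative lengths. We have $\omega:\Rn=\omega:\omega\Rn=\fc$, so $\dim\omega/\fc=\delta$ and $\dim\omega/R=\kappa$.

\section{Proof of Theorem~\ref{A}}
Let $\Quot^d_p\subset\Quot^d$ be the closed set of quotients supported at $p$. We view its points as the submodules $M\subset\omega$ of colength $d$. The following terminology is adapted from Iarrobino's for Hilbert schemes.

\begin{definition}
An \textbf{elementary component of level $d\ge0$} at $p$ is an irreducible component of $\Quot^d$ contained in $\Quot^d_p$. We let $N(p)$ be the number of elementary components at $p$, of all levels.
\end{definition}

The point $\Quot^0$ is the unique elementary component of level $0$.

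\begin{lemma}\label{decomp}
The irreducible components of $\Quot^d$ correspond bijectively to the tuples $(W_p)$, where $W_p$ is an elementary component of level $d_p$ at each singular point $p$ and $\sum d_p\le d$. The component attached to $(W_p)$ is the closure of the image of
\begin{equation}\label{product}
\prod_pW_p\times\Sym^{d-\sum d_p}X^{\rm sm}
\end{equation}
under direct sum. The components of $\Jac$ correspond bijectively to all tuples $(W_p)$. The component of $\Jac$ attached to $(W_p)$ has dimension $g+\sum(\dim W_p-d_p)$, and its multiplicity is the product of those of the $W_p$.
\end{lemma}
\begin{proof}
Direct sum defines a morphism to $\Quot^{\sum d_i}$ from the open subscheme of $\prod\Quot^{d_i}$ where the supports are disjoint. It is \'etale, because an infinitesimal deformation of a quotient decomposes uniquely according to its support. Hence the image of \eqref{product} is dense in a component of the same dimension and multiplicity. The general point of this component determines the tuple.

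Conversely, let $Z$ be a component of $\Quot^d$. It contains a nonempty open subset of $\Quot^d$ on which the length $d_p$ of the quotient at each singular point $p$ is constant. Take a quotient in this subset, and let $Q_p$ be its part at $p$. All points of $\Quot^{d_p}$ near $Q_p$ are supported at $p$, so every component through $Q_p$ is elementary. Thus $Z$ arises from \eqref{product}.

For $d\ge2g-1$, the map $\Quot^d\to\Jac$ induces a bijection on components that preserves multiplicities and lowers dimensions by $d-g$. In particular the number of tuples with $\sum d_p\le d$ is eventually constant, so every tuple occurs for large $d$.
\end{proof}

Elementary components at $p$ depend only on a neighborhood of $p$. When studying them we may therefore normalize the other singularities, and \emph{we assume that $p$ is the only singular point of $X$}. If $p$ is planar, then $\Jac$ is irreducible \cite{AIK}, so the only elementary component is the one of level $0$.

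An \textbf{arc} centered at $M\in\Quot^d_p$ is a morphism $\Spec k[[a]]\to\Quot^d$ sending the closed point to $M$. Equivalently, it is an $R[[a]]$-submodule $M_a\subset\omega[[a]]$ that reduces to $M$ and whose quotient is free of rank $d$ over $k[[a]]$. The part at $p$ of the generic quotient is obtained by extending scalars to $R\widehat\otimes k((a))$. If $M$ is a general point of a component $W$, then every arc centered at $M$ lies in $W$.

\begin{definition}
Let $U^d\subset\Quot^d_p$ be the set of $M\subset\omega$ with $M\Rn=\omega\Rn$, that is, the set of $M$ containing a unit of $\Rn$.
\end{definition}

\begin{lemma}\label{open}
The set $U^d$ is open in $\Quot^d$. It is nonempty if and only if $d\le\kappa$, and the members of $U^\kappa$ are free.
\end{lemma}
\begin{proof}
Let $\nu$ be the normalization map of $X$, and let $L$ be the line bundle $\nu^*\omega_X/\text{torsion}$. The subsheaves $I\subset\omega_X$ for which $\nu^*I\to L$ is surjective form an open subset of $\Quot^d$. Such an $I$ equals $\omega_X$ on $X^{\rm sm}$, so this subset is $U^d$. If $s\in\omega$ is a unit of $\Rn$, then $\dim\Rn/Rs=\delta$, and so $\dim\omega/Rs=\kappa$. The other assertions follow.
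\end{proof}

\begin{lemma}\label{artin}
Let $(A,\fn)$ be a local $k$-algebra of finite dimension $m$ with $\dim\fn/\fn^2\ge2$. For $2\le d\le m-2$, the algebra $A$ has infinitely many ideals of colength $d$.
\end{lemma}
\begin{proof}
Suppose there are only finitely many, and let $J$ be one of them. Take any $z\in(J:\fn)\setminus J$. Then $z\in\fn$, since $d\ge2$. The ideal $J+kz$ has only finitely many maximal subideals, so $\fn(J+kz)=J$. Nakayama's lemma gives
\begin{equation}\label{waist}
J=\fn z\subset\fn^2.
\end{equation}

A nonzero functional $\lambda$ on $J/\fn J$ defines an ideal $J_\lambda\subset J$ of colength $d+1$. Every line in the socle of $A/J_\lambda$ gives an ideal of colength $d$, so $A/J_\lambda$ is Gorenstein with socle $J/J_\lambda$. By duality in this ring, the multiplication pairing
\[
(J:\fn)/J\times\fn/\fn^2\longrightarrow J/\fn J\stackrel{\lambda}{\longrightarrow}k
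\]
is perfect. Its determinant is thus a nonconstant form in $\lambda$ with no nontrivial zero. Hence $\dim J/\fn J=1$, say $J=Ax$. As $\dim J\ge2$, we have $\fn J\ne0$.

Given $w\in\fn\setminus\fn^2$, the pairing provides $z\in(J:\fn)\setminus J$ such that $zw$ generates $J$. By \eqref{waist}, $\fn J=w\fn z=Awx$. Therefore $\fn J/\fn^2J$ is one-dimensional, and $w\mapsto wx$ embeds $\fn/\fn^2$ in it. This is a contradiction.
\end{proof}

Theorem~\ref{A} follows from the next statement by counting levels.

\begin{theorem}\label{Arefined}
A non-planar singularity $p$ has an elementary component of level $d$ in each of the following cases:
\begin{enumerate}
\item $0\le d\le\kappa$;
\item $p$ is Gorenstein and $2\le d\le m-2$;
\item $p$ is not Gorenstein, $m\ge4$ and $d=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1), any component meeting $U^d$ is elementary by Lemma~\ref{open}.

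\subsection*{The Gorenstein case}
Here $\omega=R$. Let $V\subset\Quot^d_p$ be the set of ideals containing a transversal element. We first show that $\dim V\ge d$.

Every ideal of colength $d$ contains $\fm^d$. Put $b=\dim\fm/\fm^d$, and consider the variety of pairs $(t,I)$ with $t\in\fm/\fm^d$ transversal and $I\in\Quot^d_p$ containing $t$. A transversal element cuts out an algebra of length $m$, whose embedding dimension is at least $2$ because $p$ is not planar. By Lemma~\ref{artin}, the fiber over each $t$ has positive dimension, so the variety of pairs has dimension at least $b+1$. The fiber over each $I\in V$ has dimension $b-(d-1)$. Hence $\dim V\ge d$.

The closure of $\Sym^dX^{\rm sm}$ meets $\Quot^d_p$ in dimension less than $d$. So some $I\in V$ lies on a different component $Z$ of $\Quot^d$. By Lemma~\ref{decomp}, the general quotient in $Z$, and hence every quotient in $Z$, has $p$ in its support. We claim that $Z$ is elementary.

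Let $I_a\subset R[[a]]$ be any arc in $Z$ centered at $I$. Since $p$ lies in the support of the generic quotient, $I_a\subset\fm R[[a]]$. Lift a transversal element $t\in I$ to $t_a\in I_a$. Then
\[
t_a\in\fm\Rn[[a]]=t\Rn[[a]],\qquad t_a/t\equiv1\pmod a,
\]
so $t_a/t$ is a unit of $\Rn[[a]]$. Thus $t_a$ and $t$ have the same zero set in $\Spec R[[a]]$, and the arc lies in $\Quot^d_p$. We can choose the arc with its generic point in any given dense open subset of $Z$, so $Z\subset\Quot^d_p$.

\subsection*{The non-Gorenstein case}
By (1) we may assume $\kappa=1$. Write $\omega=R+k\phi$. Then $\fm\omega\subset R\cap\fm\Rn$, so $\fm\omega=\fm$ and $\Quot^1_p\cong\mathbf P^1$. By Lemma~\ref{decomp}, a non-elementary component of $\Quot^2$ has dimension at most $2$, and so meets $\Quot^2_p$ in dimension at most $1$. It is therefore enough to show that $\dim\Quot^2_p\ge2$.

The ring $B=\fm:\fm$ contains $\phi$. It lies in $\omega:\fm$, which contains $\omega$ with colength $1$. Hence $\dim B/\fm\le3$. Suppose that $\fm/\fm^2$ is a cyclic $k[\phi]$-module, generated by the class of $t$. Then $\fm=tB$ by Nakayama's lemma, so $t$ is transversal and $m=\dim B/tB\le3$, contrary to assumption.

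Thus $\fm/\fm^2$ is not cyclic. It follows that for some $\lambda\in k$ the cokernel of $\phi-\lambda$ on $\fm/\fm^2$ has dimension at least $2$. The submodule $M=\fm+k(\phi-\lambda)$ has colength $1$ in $\omega$, and $\fm M=\fm^2+(\phi-\lambda)\fm$. So $\dim M/\fm M\ge3$. The maximal submodules of $M$ form a family of dimension at least $2$ in $\Quot^2_p$.
\end{proof}

\begin{remark}\label{sharp}
Equality holds in Theorem~\ref{A}(2) for the Gorenstein ring $R=k[[s^m,s^{m+1},\dots,s^{2m-2}]]$, $m\ge4$. Indeed, the sheaves that are not line bundles come from the partial normalization with local ring $R'=R:\fm=k+s^mk[[s]]$. Its compactified Jacobian has $m-1$ components \cite[Lem.~1.1, Thm.~2.3]{Gokhale}. Two of these have general stalks $R'$ and $\omega_{R'}=\fm$. They lie in the smoothable component of $\Jac$, as these are the stalks of the limits of $\mathcal O_X(\pm x)$ when $x$ tends to $p$. So $N(p)\le1+(m-3)$. We do not know the optimal bound in terms of $m$ for non-Gorenstein points.
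\end{remark}

\section{Proof of Theorem~\ref{B}}
We need one lemma about triple points and two about quadruple points.

\begin{lemma}\label{triple}
Let $p$ be non-planar of multiplicity $3$, and let $t$ be transversal.
\begin{enumerate}
\item We have $\dim\omega/\fm\omega=2$, and $\omega/Rs$ is a cyclic $k[[t]]$-module for every $s\in\omega\setminus\fm\omega$.
\item For $0\le d\le\kappa$, the open subscheme $U^d\subset\Quot^d$ is irreducible of dimension $d$ and multiplicity $\binom\kappa d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $R/tR$ has length $3$ and embedding dimension at least $2$, so it is $k[x,y]/(x,y)^2$. Its dualizing module $\omega/t\omega$ has two generators and the one-dimensional socle $\fm\omega/t\omega$. An element $s\notin\fm\omega$ generates a submodule properly containing this socle, so $\dim\omega/(Rs+t\omega)=1$. This proves (1).

Let $M_\Lambda\subset\omega\otimes\Lambda$ be a deformation of a point of $U^d$ over a local Artin algebra $\Lambda$. It contains a unit $s$ of $\Rn\otimes\Lambda$, and hence contains $s(\fc\otimes\Lambda)=\fc\otimes\Lambda$. So $U^d$ is an open subscheme of the Quot scheme of the finite length module $\omega/\fc$.

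Let $\Sigma\subset\omega/\fc\cong\mathbf A^\delta$ be the open set of classes of units of $\Rn$. Let $E\subset\Sigma\times U^d$ be the scheme of pairs $(s,M)$ with $s\in M/\fc$. It is open in a vector bundle of rank $\delta-d$ over $U^d$, and it surjects onto $U^d$.

On the other hand, $E$ is the relative Quot scheme of the family $\mathcal C$ of modules $\omega/Rs$ over $\Sigma$. By (1), each fiber of $\mathcal C$ is isomorphic to $k[t]/(t^\kappa)$. Since $\Sigma$ is reduced, $\mathcal C$ is locally isomorphic to $\mathcal O_\Sigma[t]/(t^\kappa)$. The elements of $R$ commute with $t$, so they act on this cyclic module as polynomials in $t$. Thus, locally over $\Sigma$,
\[
E\cong\Sigma\times\Hilb^d\bigl(\Spec k[t]/(t^\kappa)\bigr).
\]
The second factor is the fiber over $t^\kappa$ of the multiplication map on monic polynomials $\mathbf A^d\times\mathbf A^{\kappa-d}\to\mathbf A^\kappa$. This map is finite and flat of degree $\binom\kappa d$, so the fiber is a single point of that length. Hence $E$ is irreducible of dimension $\delta$ and multiplicity $\binom\kappa d$, and (2) follows.
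\end{proof}

\begin{lemma}\label{normal}
Let $p$ be non-planar and Gorenstein of multiplicity $4$. Then $n=n(p)$ exists, and $R\cong k[[u,v,z]]/(uv-z^n,f)$, where $f$ has order $2$ and
\begin{equation}\label{f}
f=f_0(z)+uf_1(z)+vf_2(z)+u^2g_1(u,z)+v^2g_2(v,z)
\end{equation}
with $\ord f_0\ge n$ and $\ord f_1,\ord f_2\ge n/2$. If $n\ge3$, then $g_1$ and $g_2$ are units.
\end{lemma}
\begin{proof}
For $t$ transversal, $R/tR$ is Gorenstein of length $4$ and embedding dimension at least $2$, so it is $k[x,y]/(x^2,y^2)$. Since $t$ is a nonzerodivisor, $R=k[[x,y,t]]/\mathfrak I$ with $\mathfrak I$ generated by lifts of $x^2$ and $y^2$. These lifts have order $2$ because $p$ is not planar. Their quadratic parts are coprime, so the same is true for any pair of generators of $\mathfrak I$.

The difference of the two lifts has quadratic part of rank at least $2$. By the splitting lemma, $\mathfrak I$ contains $uv-z^n$ in suitable coordinates, where $2\le n\le\infty$ and $z^\infty=0$. Choose the coordinates so that $n$ is as small as possible. Having order $2$, the series $uv-z^n$ is a minimal generator of $\mathfrak I$. Reducing a second generator modulo it gives $f$ in the form \eqref{f}. Put
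\[
h=\min(\ord f_0,\,2\ord f_1,\,2\ord f_2)\ge2.
\]

Suppose $h<n$. Give $u,v,z$ the weights $h/2,h/2,1$, and write $w=z^{h/2}$. The part of $f$ of lowest weight is
\[
q=\gamma_1u^2+\gamma_2v^2+2b_1uw+2b_2vw+b_0w^2,\qquad(b_0,b_1,b_2)\ne0,
\]
where $b_1=b_2=0$ if $h$ is odd. The quadratic part of $f$ is $q$ when $h=2$ and $q|_{w=0}$ when $h>2$. It is coprime to $uv$, so neither $u$ nor $v$ divides $q$. The ternary form $q+2\lambda uv$ has determinant
\[
-b_0\lambda^2+2b_1b_2\lambda+b_0\gamma_1\gamma_2-\gamma_1b_2^2-\gamma_2b_1^2.
\]
If this vanished identically in $\lambda$, then $b_0=0$ and, up to exchanging $u$ and $v$, also $b_2=\gamma_2=0$. Then $u$ would divide $q$. So for general $\lambda$ both $q+2\lambda uv$ and its restriction to $w=0$ are nondegenerate. Completing squares shows that $f+2\lambda(uv-z^n)$ defines an $A_{h-1}$ singularity, contradicting the minimality of $n$.

Thus $h\ge n$. If $n=\infty$, then $\mathfrak I\subset(u,v)^2$ and $R$ is not reduced, so $n$ is finite. If $n\ge3$, the quadratic part of $f$ is $g_1(0)u^2+g_2(0)v^2$. It is coprime to $uv$, so $g_1$ and $g_2$ are units.
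\end{proof}

For $1\le j\le n/2$, let $Y_j$ be the family of ideals
\[
\bigl(z^{2j},\ u-z^j\alpha(z),\ v-z^j\beta(z)\bigr)\subset k[[u,v,z]],\qquad\deg\alpha,\deg\beta<j.
\]
It is irreducible of dimension $2j$, and its members have colength $2j$. They contain $uv-z^n$ and, by Lemma~\ref{normal}, also $f$. So $Y_j\subset\Quot^{2j}_p$.

\begin{lemma}\label{count}
Let $d\ge1$. Suppose $W$ is a closed, irreducible, $d$-dimensional family of ideals of colength $d$ in $k[[u,v,z]]$, all containing $(u^2,v^2,uv-z^n)$. Then $d=2j\le n$ and $W=\overline{Y_j}$.
\end{lemma}
\begin{proof}
Put $O=k[[z]]$ and $F=Ou\oplus Ov$. Give $F$ the symmetric form with $\langle u,u\rangle=\langle v,v\rangle=0$ and $\langle u,v\rangle=z^n$. Let $B$ be the quotient by a member of $W$. The map $O\oplus F\to B$ is surjective, its kernel determines the ideal, and the form computes the product in $B$ of two elements of $F$.

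Write $O\cdot1=O/(z^{l_0})\subset B$. The kernel $F'$ of $F\to B/(O\cdot1)$ is spanned by $z^{l_1}x$ and $z^{l_2}y$, for a basis $x,y$ of $F$ and integers $l_1\ge l_2\ge0$. We have $l_0\ge l_1$ and $d=l_0+l_1+l_2$. For fixed $l_1,l_2$, the lattice $F'$ is determined by the direct summand of $F/z^{l_1-l_2}F$ spanned by $y$, so it depends on $l_1-l_2$ parameters.

Fix $l_0$, $F'$, $x$ and $y$. The ideal is then determined by the elements $P,Q\in O/(z^{l_0})$ with $z^{l_1}x=P$ and $z^{l_2}y=Q$ in $B$. Multiplying these equations by $x$ shows that $Px$ and $Qx$ lie in $O\cdot1$, so $z^{l_1}$ divides $P$ and $Q$. Write $P=z^{l_1}\xi$ and $Q=z^{l_2}\eta$, with $\xi\in O/(z^{l_0-l_1})$ and $\eta\in O/(z^{l_0-l_2})$. Multiplying $z^{l_1}(x-\xi)=0$ by $x+\xi$, and likewise for $y$, gives
\[
\xi^2\equiv\langle x,x\rangle\pmod{z^{l_0-l_1}},\qquad
\eta^2\equiv\langle y,y\rangle\pmod{z^{l_0-l_2}}.
\]
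Two square roots of an element of $O/(z^l)$ agree up to sign modulo $z^{\lceil l/2\rceil}$, so the square roots form a set of dimension at most $l/2$. The ideals with invariants $l_0,l_1,l_2$ therefore form a set of dimension at most
\[
(l_1-l_2)+\frac{l_0-l_1}2+\frac{l_0-l_2}2=d-\frac{l_1+5l_2}2.
\]

Hence the general member of $W$ has $l_1=l_2=0$. It equals $(z^d,u-\xi,v-\eta)$ with $\xi$ and $\eta$ divisible by $z^{\lceil d/2\rceil}$. These ideals depend on $2\lfloor d/2\rfloor$ parameters, so $d=2j$ is even. Finally $z^n=uv=\xi\eta=0$ in $B=O/(z^d)$, so $d\le n$ and $W=\overline{Y_j}$.
\end{proof}

By Lemma~\ref{decomp}, the following theorem implies Theorem~\ref{B}.

\begin{theorem}\label{Brefined}
Let $p$ be a non-planar singularity.
\begin{enumerate}
\item If $m=3$, the elementary components at $p$ are the closures $\overline{U^d}$ for $0\le d\le\kappa$. The component $\overline{U^d}$ has dimension $d$ and multiplicity $\binom\kappa d$. Its general member is $Rs+t^d\omega$, with $t$ transversal and $s\in\omega$ general.
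\item If $p$ is Gorenstein and $m=4$, the elementary components of positive level are the closures $\overline{Y_j}$ for $1\le j\le n(p)/2$. The component $\overline{Y_j}$ has level and dimension $2j$.
\end{enumerate}
\end{theorem}
\begin{proof}
The two cases use different methods.

\subsection*{Triple points}
By Lemmas~\ref{open} and~\ref{triple}, each $\overline{U^d}$ is an elementary component with the stated properties. We show by induction on $\delta$ that there are no others. Suppose $W$ is an elementary component of level $d$ disjoint from $U^d$, and let $M$ be a general point of $W$. Since $W$ is irreducible, a single maximal ideal $\fn$ of $\Rn$ contains all members of $W$.

\subsubsection*{Step One: $M$ contains $\fc$}
Let $\psi\in\omega:M$. Multiplication by $1+a\psi$ maps $M[[a]]$ to $\omega[[a]]$ and is injective modulo $a$, so its image is an arc centered at $M$. The length at $p$ of the generic quotient is $d$ plus the sum of the orders of $1+a\psi$ on the branches. This order is zero on a branch where $\psi$ is regular, and negative on a branch where $\psi$ has a pole. The arc lies in $W\subset\Quot^d_p$, so $\psi$ has no poles. Thus $\omega:M\subset\Rn$, and duality gives $M\supset\fc$.

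\subsubsection*{Step Two: $M$ is not contained in $\fm\omega$}
As $\fc\fn^{-1}$ is an ideal of $\Rn$, the sum $R_1=R+\fc\fn^{-1}$ is a ring, possibly not local. Its dualizing module is
\[
\omega_1=\omega:R_1=\omega\cap\fn,
\]
which has colength $1$ in $\omega$. In particular $\dim R_1/R=1$. By Step One, $\fc\fn^{-1}M\subset\fc\subset M$, so $M$ is an $R_1$-submodule of $\omega_1$.

Let $X_1\to X$ be the partial normalization defined by $R_1$. Pushing forward subsheaves gives an injective morphism of projective schemes $\Quot^{d-1}(\omega_{X_1})\to\Quot^d$, and its image contains $W$. So $W$ is the image of a component $W_1$ whose quotients are all supported over $p$.

Since $\dim R_1/tR_1=3$, the multiplicities of the points of $X_1$ over $p$ sum to at most $3$. If all these points are smooth or planar, Lemma~\ref{decomp} gives $d=1$ and $W_1=\{\omega_1\}$. Otherwise $R_1$ is a non-planar triple point with smaller delta invariant, and by induction $W_1$ is the closure of the set $U^{d-1}$ for $R_1$. In both cases, each $s\in\omega_1$ that generates $\omega_1\Rn$ belongs to some member of $W_1$. Such elements span $\omega_1$. But $\fm\omega$ has colength $2$ in $\omega$, so it does not contain $\omega_1$. Hence some member of $W$, and therefore the general one, is not contained in $\fm\omega$.

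\subsubsection*{Step Three: $M$ deforms into $U^d$}
Choose $s\in M\setminus\fm\omega$ that is a nonzerodivisor of $\Rn$. By Lemma~\ref{triple}(1), $\omega/M$ is the only quotient of $\omega/Rs$ of length $d$. Recall that $1\in\omega$, and set
\[
\mathcal C=\omega[[a]]\big/R[[a]](s+a).
\]
This module is finite and free over $k[[a]]$, with special fiber $\omega/Rs$. After a finite extension of $k[[a]]$, the action of $R$ on its generic fiber can be triangularized, so the generic fiber has a quotient module of dimension $d$. The image of $\mathcal C$ in this quotient defines an arc in $\Quot^d$. The center of the arc is a length $d$ quotient of $\omega/Rs$, hence is $\omega/M$. So the arc lies in $W$. Its generic member contains $s+a$, which is a unit on every branch once $a$ is inverted. Thus $W$ meets $U^d$, a contradiction.

\subsection*{Quadruple points}
Write $R$ as in Lemma~\ref{normal}, and let $S=\Spec k[u,v,z]/(uv-z^n)$. We use two known facts.
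\begin{itemize}
\item The scheme $\Hilb^d(S)$ is irreducible of dimension $2d$ (\cite{Zheng}, \cite[Thm.~1.1]{CGGS}).
\item The locus $\Hilb^d_0(S)$ of subschemes supported at the origin has dimension at most $d$.
\end{itemize}
For the second, \cite[Thm.~1.1]{CGGS} gives a projective symplectic resolution of $\Hilb^d(S)_{\rm red}$, which is then also a symplectic resolution of $\Sym^dS$. Such a resolution is semismall \cite[Lem.~2.11]{Kaledin}, so its fibers over $\Sym^dS$ have dimension at most $d$. These references work over $\mathbf C$, but the two facts concern schemes defined over $\mathbf Q$ and so hold over $k$.

As $\omega=R$, we may regard $\Quot^d_p$ as the closed subset of $\Hilb^d_0(S)$ consisting of the ideals that contain $f$. The completed local ring of $\Quot^d$ at such an ideal is the quotient of that of $\Hilb^d(S)$ by $d$ elements, namely the coordinates of $f$ in the universal algebra of rank $d$. So every elementary component $W$ of level $d$ has dimension at least $d$. By the second fact, $W$ has dimension exactly $d$ and is an irreducible component of $\Hilb^d_0(S)$. Lemma~\ref{decomp} now shows that $\Quot^d$ has pure dimension $d$ for every $d$. In particular, each $\overline{Y_j}$ is an elementary component.

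Conversely, let $W$ be elementary of level $d\ge1$. Being a component of $\Hilb^d_0(S)$, it is stable under any connected algebraic group that acts on $S$ and fixes the origin. The same is then true of the ideal $\mathfrak a=\bigcap_{I\in W}I$, which has finite colength and contains $f$. The torus action
\[
(u,v,z)\mapsto(\lambda\mu^nu,\lambda^{-1}v,\mu z)
\]
has distinct characters on the monomials $z^l,u^iz^l,v^iz^l$ ($i\ge1$, $l\ge0$). So $\mathfrak a$ contains every monomial appearing in \eqref{f}. If $n\ge3$, these include $u^2$ and $v^2$. If $n=2$, then $\mathfrak a$ contains a nonzero quadratic form on $S$. The quadratic forms on $S$ are an irreducible representation of $\operatorname{SO}_3$, so again $u^2,v^2\in\mathfrak a$. By Lemma~\ref{count}, $W$ is one of the $\overline{Y_j}$.
\end{proof}

\section{Proof of Theorem~\ref{C}}
We first restate condition (a) numerically.

\begin{lemma}\label{end}
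The ring $R$ is of type \textup{(a)} if and only if $m=3$ and $\kappa=1$.
\end{lemma}
\begin{proof}
Suppose $R=\fm_T:\fm_T=T:\fm_T$ for a planar triple point $T$, and let $t$ be transversal in $T$. Since $T$ is Gorenstein, $\dim R/T=1$ and the dualizing module of $R$ is $T:R=\fm_T$. Hence $\kappa=\dim\fm_T/tR=3-2=1$. So $R$ is not planar, and $\dim R/tR=3$ forces $m=3$.

Conversely, suppose $m=3$ and $\kappa=1$, and let $t$ be transversal in $R$. Then $t\omega$ is an ideal of $R$, and $T=k+t\omega$ is a local subring with maximal ideal $\fm_T=t\omega$. Its multiplicity is $\dim\Rn/t\Rn=3$, and $\End_T(\fm_T)=\omega:\omega=R$. Since $\omega\not\subset R=\omega:\omega$, we have $\omega^2\ne\omega$. Therefore
\[
\dim\fm_T/\fm_T^2=\dim\omega/t\omega^2=3-\dim\omega^2/\omega\le2,
\]
and $T$ is planar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We now allow $X$ to have any number of singularities. The number of components of $\Jac$ is $\prod_pN(p)$, and planar points contribute $1$. Let $p$ be non-planar.

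If $p$ is not Gorenstein, then $N(p)\ge2$ by Theorem~\ref{A}(1). Equality forces $\kappa=1$ and, by Theorem~\ref{A}(3), $m=3$. Conversely, these conditions give $N(p)=2$ by Theorem~\ref{Brefined}(1). By Lemma~\ref{end} they describe type (a).

If $p$ is Gorenstein, then $m\ge4$ by Lemma~\ref{triple}(1), and $N(p)\ge m-2\ge2$ by Theorem~\ref{A}(2). So $N(p)=2$ forces $m=4$. In that case $N(p)=\lfloor n(p)/2\rfloor+1$, which equals $2$ exactly when $n(p)\in\{2,3\}$. By Lemma~\ref{normal} such a point is of type (b). Conversely, a ring of type (b) is Gorenstein and non-planar with $n(p)\le3$.

Thus the product equals $2$ precisely when there is one non-planar point and it is of type (a) or (b). In case (a), level $1$ gives the smoothable component by Lemma~\ref{open}, and level $0$ gives the twists of $\omega_X$. In case (b), level $0$ gives the smoothable component, and $\overline{Y_1}$ is the family of length $2$ subschemes supported at $p$.
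\end{proof}

\section{Tables}
Table~\ref{tab} evaluates Theorem~\ref{Brefined} on several families. In the second row we require $3<a<b<2a$, $3\nmid a$ and $3\mid a+b$. There $\delta=(a+b)/3-1$ and $c=b-2$. The case $b=2a-3$ always gives two components, although it has finite representation type only for $a=4,5$. The third row has three smooth branches, with $\delta=2j$ and $c=3j$.

In the last row, the sum of the two equations defines an $A_{a-1}$ singularity. Every element of the ideal has weighted order at least $a$ for the weights $(a/2,a/2,1)$, and hence Milnor number at least $a-1$. So $n=a$.

\begin{table}[ht]
\caption{Local numbers of components}\label{tab}
{\small
\begin{tabular}{llll}
\texttt{Ring} & $m$ & \texttt{Invariant} & $N(p)$\\
\hline
$\End_T(\fm_T)$, $T$ a planar triple point & $3$ & $\kappa=1$ & $2$\\
$k[[s^3,s^a,s^b]]$ & $3$ & $\kappa=(2a-b)/3$ & $\kappa+1$\\
$k[[t]]\cdot(1,1,1)+t^jk[[t]]^{3}$, $j\ge1$ & $3$ & $\kappa=j$ & $j+1$\\
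\hline
$k[[s^4,s^5,s^6]]$ & $4$ & $n=2$ & $2$\\
$k[[s^4,s^6,s^b]]$, $b\ge7$ odd & $4$ & $n=3$ & $2$\\
$k[[x,y,z]]/(x^2-z^a,y^2-z^b)$, $2\le a\le b$ & $4$ & $n=a$ & $\lfloor a/2\rfloor+1$
\end{tabular}}
\end{table}

\end{document}
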